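\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Proper actions without coarse embeddings]{Proper actions on Hilbert--Hadamard spaces\\ without coarse embeddings into Hilbert space}
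\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finitely generated group that acts properly on the infinite-dimensional symmetric space of positive definite operators and does not coarsely embed into Hilbert space.
Hence the hypothesis in the theorem of Gong, Wu, and Yu on the Novikov conjecture does not imply the hypothesis in Yu's theorem.
The example comes from an explicit extension of an arbitrary finitely generated group $G$, which coarsely embeds into Hilbert space if and only if $G$ is exact.
\end{abstract}

\maketitle

\section{Statement of main results}

\subsection{Background}
Let $\Gamma$ be a finitely generated group with word length $\abs{\cdot}$.
A map $\varphi$ from $\Gamma$ to a Hilbert space is a \emph{coarse embedding} if, after rescaling,
\begin{equation}
\label{eq:coarse}
\rho(\abs{\gamma^{-1}\gamma'}) \leq \norm{\varphi(\gamma)-\varphi(\gamma')} \leq \abs{\gamma^{-1}\gamma'},
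\quad \gamma,\gamma'\in\Gamma,
\end{equation}
for some function $\rho\geq 0$ that tends to infinity.
Yu \cite{Yu00} and Skandalis, Tu, and Yu \cite{STY02} proved the Novikov conjecture for the groups that admit such a map.

Another sufficient condition for the Novikov conjecture involves nonpositive curvature.
An isometric action of $\Gamma$ on a metric space is \emph{proper} if, for a point $o$ and every $C<\infty$, only finitely many $\gamma$ satisfy $d(o,\gamma o)\leq C$.
Kasparov \cite{Kas88} treated proper actions on Hadamard manifolds.
Higson and Kasparov \cite{HK01} treated groups with a proper action on a Hilbert space, which are said to have the \emph{Haagerup property}.
Gong, Wu, and Yu \cite{GWY21} then proved the Novikov conjecture for all groups that act properly on an \emph{admissible Hilbert--Hadamard space}.
This is a complete CAT(0) space whose tangent cones embed isometrically into Hilbert spaces, and in which an increasing union of convex finite-dimensional Riemannian manifolds is dense.

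A basic curved example is the space $\calP_\infty$ of positive invertible operators $p$ on real $\ell^2$ such that $p-I$ is Hilbert--Schmidt, with the distance
\begin{equation}
\label{eq:metric}
d(p,q) := \norm[\big]{\log(p^{-1/2}qp^{-1/2})}_{\mathrm{HS}}.
\end{equation}
It is a complete, simply connected symmetric space of nonpositive curvature \cite{Lar07,Duc15}.
It is the closure of the union of the totally geodesic submanifolds $\calP_n = GL_n(\R)/O(n)$.

It is natural to ask whether every group that acts properly on an admissible Hilbert--Hadamard space coarsely embeds into Hilbert space.
For actions on Hilbert space, the orbit map is a coarse embedding.
For actions on $\calP_n$, an embedding exists by \cite{GHW05}.
The usual obstruction to coarse embeddability is also absent: a Lipschitz map from an expander to a nonpositively curved Hilbert manifold sends most vertices into a ball of bounded radius \cite{Gro03}.
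To our knowledge, the question has been open.

\subsection{A counterexample}
Our first result gives a negative answer, already for $\calP_\infty$.

\begin{theorem}
\label{thm:example}
There is a finitely generated group that acts properly by isometries on $\calP_\infty$ and has no coarse embedding into Hilbert space.
\end{theorem}

In the opposite direction, cocompact lattices in $PGL_3(\mathbb{Q}_p)$ coarsely embed into Hilbert space \cite{GHW05}, while their actions on Hilbert--Hadamard spaces have fixed points \cite{IN05}.
Thus neither of the hypotheses in \cite{Yu00} and \cite{GWY21} implies the other.

\subsection{A characterization of exactness}
We now describe the group.
Let $G$ be a group with a finite symmetric generating set $S\not\ni 1$.
Let $X$ be the group of finite subsets of $G$, with symmetric difference written as $+$.
The lamplighter group $W := X\rtimes G$ acts on the set $X\sqcup\{\infty\}$ by
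\[
(fx)\cdot b := f+xb, \quad (fx)\cdot\infty := \infty,
\qquad f,b\in X,\ x\in G.
\]
Let $L$ be the group of integer matrices indexed by $X\sqcup\{\infty\}$ that differ from $I$ in finitely many entries and have determinant $1$.
The group $W$ acts on $L$ by permuting the indices, and we set
\begin{equation}
\label{eq:Gamma}
\Gamma(G) := L\rtimes W.
\end{equation}

For $a\neq b$, let $e(a,b)\in L$ be the elementary matrix with off-diagonal entry $1$ in position $(a,b)$.
These matrices generate $L$.
Since $W$ is transitive on $X$ and $e(a,b)=[e(a,\infty),e(\infty,b)]$ for distinct $a,b\in X$, the group $\Gamma(G)$ is generated by
\begin{equation}
\label{eq:generators}
S, \quad \{1\}\in X, \quad e(\emptyset,\infty), \quad e(\infty,\emptyset).
\end{equation}

Recall that a finitely generated group is \emph{exact} if and only if it has Yu's property A \cite{HR00,Oza00}, and that such groups coarsely embed into Hilbert space \cite{Yu00}.

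\begin{theorem}
\label{thm:main}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item\label{it:action}
If $G$ has the Haagerup property, then $\Gamma(G)$ acts properly by isometries on $\calP_\infty$.
\item\label{it:exact}
The group $\Gamma(G)$ coarsely embeds into Hilbert space if and only if $G$ is exact.
\end{enumerate}
\end{theorem}

Part~\ref{it:action} is proved in Section~\ref{sec:action}, and part~\ref{it:exact} in Section~\ref{sec:conclusion}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Osajda \cite{Osa20} constructed finitely generated groups that have the Haagerup property and are not exact.
Apply Theorem~\ref{thm:main} to one of them.
\end{proof}

\subsubsection{Relation to previous works}
The first groups without a coarse embedding into Hilbert space are Gromov's monsters \cite{Gro03}; see also \cite{Osa20}.
They contain expanders, at least in a weak sense, and so they cannot act properly on $\calP_\infty$.

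The closest results to ours are due to Arzhantseva and Tessera.
They found non-embeddable groups without weakly embedded expanders \cite{AT15}, and non-embeddable extensions of embeddable groups \cite{AT19}.
The idea of forming an extension of a non-exact group with the Haagerup property comes from \cite{AT19}.
The obstructions in those papers are relative Poincar\'e inequalities, derived from relative property (T) or from an expander in a quotient group.
We are not aware of a proper action of any of those groups on a Hilbert--Hadamard space.
Our obstruction uses nothing about $G$ beyond its non-exactness.

The group in Theorem~\ref{thm:example} is again an extension of embeddable groups.
The Novikov conjecture for it therefore follows from \cite{Den22} as well as from \cite{GWY21}.
What is new is the separation of the two geometric hypotheses.

Several of our tools are known.
Lemma~\ref{lem:support} is an instance of the construction of walls by Cornulier, Stalder, and Valette \cite{CSV12}.
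In Proposition~\ref{prop:levels}, we use Gromov's averaging trick for amenable groups, see \cite{CTV07}, and then a spectral measure argument of the type used for relative property (T) in \cite{Bur91}.
The spectral cutoffs in Section~\ref{sec:anticommuting} are modeled on the ghost operators of Roe and Willett \cite{RW14}.

\subsubsection{Outline of the argument}
Every linear order on a finite subset of $X$ determines a nilpotent subgroup of $L$.
Averaging a coarse embedding over this subgroup produces random ``levels'' in $\{1,\dotsc,R\}$ for the elements of the subset.
These levels reproduce the order of two neighboring elements with high probability, and $R$ does not depend on the order.

For non-exact $G$, we find an order for which $R$ levels are too few.
This property is analogous to the depth-robustness of directed graphs studied in \cite{EGS75}.
The order is built from a random coloring of a subset of $G$.
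Its signs are those of the Jordan--Wigner transformation, so that signed switches of lamps of different colors anticommute.
Anticommutation then gives a bound that becomes arbitrarily small as the number of colors grows, and this absorbs all losses that depend on $R$.

\subsection{Notation and conventions}
We write $\Gamma=\Gamma(G)$, $D=\abs{S}$, and $[k]=\{1,\dotsc,k\}$.
We use the left-invariant word metrics given by $S$ on $G$ and by \eqref{eq:generators} on $\Gamma$.
We abbreviate $f+\{x\}$ to $f+x$.
Hilbert spaces are real in Section~\ref{sec:action} and complex afterwards.

A finite set $V\subset G$ is regarded as an induced subgraph of the Cayley graph, with edges $\{x,xs\}$ for $s\in S$.
For a function $u$ on $V$ with values in a Hilbert space, we write $\norm{u}_2^2=\sum_{x}\norm{u_x}^2$.
The Laplacian of $V$ is
\[
(\Delta u)_x := \sum_{y\in V,\ y\sim x}(u_x-u_y).
\]
Its spectrum lies in $[0,2D]$, and $\ip{u,\Delta u}$ is the sum of $\norm{u_x-u_y}^2$ over the edges of $V$.

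\section{The proper action}
\label{sec:action}
Throughout this section, $G$ has the Haagerup property.
We combine two actions of $\Gamma$.
One controls the positions of the nontrivial entries of a matrix in $L$, and the other controls their sizes.

\subsection{Supports}
Write $\Gamma=\Lambda\rtimes G$, where $\Lambda=L\rtimes X$.
For $\lambda=mf\in\Lambda$, let $\supp\lambda\subset G$ be the union of $f$ and of all $b\in X$ that index a nonzero row or column of $m-I$.
This is a finite set, and $\supp(x\lambda x^{-1})=x\supp\lambda$ for $x\in G$.
For every $H\subset G$, the set
\[
\Lambda_H := \{\lambda\in\Lambda : \supp\lambda\subset H\}
\]
is a subgroup of $\Lambda$.

\begin{lemma}
\label{lem:support}
There is an affine isometric action $v\mapsto\pi(\gamma)v+b(\gamma)$ of $\Gamma$ on a separable Hilbert space with the following property.
For every $C<\infty$, there is a finite set $F\subset G$ such that, for $\lambda\in\Lambda$ and $x\in G$,
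\[
\norm{b(\lambda x)}\leq C \implies \{x\}\cup\supp\lambda\subset F.
\]
\end{lemma}

\begin{proof}
We first recall a construction from \cite{RS98}.
Let $b_G$ be the cocycle of a proper action of $G$ on a Hilbert space.
Let $(Z_y)_{y\in G}$ be the centered Gaussian process with covariance $\ip{b_G(y),b_G(y')}$.
Let $\mu$ be the image of the product of its law and Lebesgue measure under the map $(Z,t)\mapsto\{y : Z_y<t\}$.
The increments of $Z$ have a $G$-invariant law, so $\mu$ is a $G$-invariant measure on the subsets of $G$.
Moreover, the function
\[
\psi(y) := \mu\{H : 1\in H,\ y\notin H\} = \E (Z_y-Z_1)_+ = \norm{b_G(y)}/\sqrt{2\pi}
\]
is finite and has finite sublevel sets.

For $H\subset G$, define $\phi_H:\Gamma\to\ell^2(\Lambda/\Lambda_H)$ by $\phi_H(\lambda x):=\one_{x\in H}\,\delta_{\lambda\Lambda_H}$.
Then
\[
\norm{\phi_H(\lambda x)-\phi_H(\lambda'x')}^2 =
\begin{cases}
1 & \text{if exactly one of $x,x'$ is in $H$},\\
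2 & \text{if $x,x'\in H$ and $\supp(\lambda^{-1}\lambda')\not\subset H$},\\
0 & \text{otherwise}.
\end{cases}
\]
Let $\Psi(\lambda x,\lambda'x')$ be the integral of this expression with respect to $\mu$.
It is finite, because $\psi$ is finite and supports are finite.
The kernel $\Psi$ is conditionally negative definite, being an integral of such kernels.
By the above formula and the invariance of $\mu$, it is invariant under left multiplication by $\Lambda$ and by $G$.
Hence there is an affine isometric action of $\Gamma$ with $\norm{b(\gamma)}^2=\Psi(1,\gamma)$.

Finally, $\Psi(1,\lambda x)\geq\psi(y)$ for every $y\in\{x\}\cup\supp\lambda$.
We can therefore take $F=\{y : \psi(y)\leq C^2\}$.
\end{proof}

\subsection{Matrix entries}
\begin{proof}[Proof of Theorem~\ref{thm:main}, part~\ref{it:action}]
Let $\varrho_0$ be the representation of $\Gamma$ on $\ell^2(X\sqcup\{\infty\})$ in which $L$ acts by matrix multiplication and $W$ by permutations.
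With $\pi,b$ from Lemma~\ref{lem:support}, consider the representation
\[
\varrho(\gamma) := \varrho_0(\gamma)\oplus
\begin{pmatrix}\pi(\gamma)&b(\gamma)\\0&1\end{pmatrix}
\oplus I_{\ell^2}.
\]
It acts on a separable infinite-dimensional Hilbert space, which we identify with $\ell^2$.
Each $\varrho(\gamma)$ is invertible and differs from an orthogonal operator by an operator of finite rank.
Thus $\gamma\cdot p:=\varrho(\gamma)p\varrho(\gamma)^{T}$ defines an action on $\calP_\infty$.
It is isometric, since it replaces the operator $p^{-1/2}qp^{-1/2}$ in \eqref{eq:metric} by an orthogonally conjugate one.

For $\gamma=mfx$ with $m\in L$, $f\in X$, and $x\in G$, we have
\[
\exp\bigl(d(I,\gamma\cdot I)/2\bigr) \geq \norm{\varrho(\gamma)}_{\mathrm{op}} \geq \max\bigl(\norm{m}_{\mathrm{op}},\norm{b(\gamma)}\bigr).
\]
Suppose that the left-hand side is at most $C$, and let $F$ be given by Lemma~\ref{lem:support}.
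Then $x\in F$ and $f\subset F$.
The nonzero rows and columns of $m-I$ are indexed by $\infty$ or by subsets of $F$, and the entries of $m$ are integers in $[-C,C]$.
Only finitely many $\gamma$ satisfy these conditions.
\end{proof}

\section{Anticommuting operators over a non-exact group}
\label{sec:anticommuting}
In this section, $G$ is not exact.
The main result is Proposition~\ref{prop:anticommuting}.
It says that a smoothed vector-valued function on a suitable subset of $G$ cannot be correlated with a family of operators that anticommute according to a coloring.

\subsection{Sets with few small eigenvalues}
We use non-exactness through a theorem of Elek, by which uniform local amenability in the sense of \cite{BNSWW13} implies property A.
We state it in contrapositive form.

\begin{theorem}[\cite{Ele21}]
\label{thm:elek}
If a finitely generated group $G$ is not exact, then there are $r_0\in\N$ and $\epsilon_0\in(0,1)$ with the following property.
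For every $n$, there is a finite nonempty set $V\subset G$ such that, for every $E\subset V$ of diameter at most $n$, at least $\epsilon_0\abs{E}$ points of $V\setminus E$ lie within distance $r_0$ of $E$.
\end{theorem}

Theorem~\ref{thm:main} does not depend on the choice of $S$.
We may therefore enlarge $S$ and assume from now on that $r_0=1$.
Set
\begin{equation}
\label{eq:cutoff}
c := \epsilon_0^2/(4D), \quad g(t) := \max(0,1-t/c), \quad t\geq 0.
\end{equation}

\begin{lemma}
\label{lem:eigenvalues}
For every $\delta>0$, there is a finite nonempty set $V\subset G$ whose Laplacian has at most $\delta\abs{V}$ eigenvalues in $[0,c]$, counted with multiplicity.
In particular, $\abs{V}\geq 1/\delta$.
\end{lemma}

\begin{proof}
Take $V$ from Theorem~\ref{thm:elek} with $2n$ in place of $n$.
Let $u:V\to\R$ be supported in a ball of radius $n$.
Applying the boundary estimate to the superlevel sets of $u^2$, and then the Cauchy--Schwarz inequality, we obtain
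\[
\epsilon_0\norm{u}_2^2 \leq \sum_{\text{edges }\{x,y\}}\abs{u_x^2-u_y^2} \leq \ip{u,\Delta u}^{1/2}\bigl(2D\norm{u}_2^2\bigr)^{1/2}.
\]
Hence $\ip{u,\Delta u}\geq 2c\norm{u}_2^2$.
The operator $P=I-\Delta/(2D)$ is positive semidefinite, so its compression to such a ball has norm at most $1-c/D$.
The entry $P^n(x,x)$ depends only on the compression to the ball centered at $x$.
Thus $\operatorname{tr}P^n\leq(1-c/D)^n\abs{V}$.

Every eigenvalue of $\Delta$ in $[0,c]$ contributes at least $(1-c/(2D))^n$ to this trace.
The first claim follows by taking $n$ large.
The second holds because $0$ is an eigenvalue.
\end{proof}

\subsection{Superposition}
We will have to deal with arbitrarily large families of functions on $V$, each of which may be concentrated on a very small set.
The next lemma merges such a family into a single bounded random function.

\begin{lemma}
\label{lem:superposition}
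For every integer $r\geq 1$ and every $\kappa\in(0,1)$, there is $B=B(r,\kappa,D)$ such that the following holds.
Let $V\subset G$ be finite, and let $(u^\nu)_\nu$ be a finite family of functions $V\to\bbC^d$ with $\sum_\nu\norm{u^\nu_x}^2\leq 1$ for all $x\in V$.
Then there is a random function $U:V\to\bbC^d$ with the following properties.
\begin{enumerate}
\item For all $x\in V$, we have $\norm{U_x}\leq B$ and $\E\norm{U_x}^2\leq 1$.
\item Let $x\in V$, and let $\Phi(u)\geq 0$ be a continuous function of the restriction of $u$ to $V_x:=\{y\in V : \abs{x^{-1}y}\leq r\}$.
If $\Phi(tu)=t^2\Phi(u)$ for all $t>0$, then
\[
\E\,\Phi(U)\geq(1-\kappa)\sum_\nu\Phi(u^\nu).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Discard the functions that vanish identically, and set
\[
a^\nu_x := \frac12\log\sum_{y\in V}(2D)^{-\abs{x^{-1}y}}\norm{u^\nu_y}^2.
\]
A sphere of radius $n$ in $G$ has at most $D^n$ points, so
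\begin{equation}
\label{eq:amplitude}
\norm{u^\nu_x}\leq e^{a^\nu_x},
\quad
\sum_\nu e^{2a^\nu_x}\leq 2,
\quad
\abs{a^\nu_x-a^\nu_y}\leq\tfrac12\abs{x^{-1}y}\log(2D).
\end{equation}
Let $M:=2r\log(2D)/\kappa$, and define $B$ by $2e^{2M}B^{-2}=\kappa(D+1)^{-r}/2$.
Choose $s\in[0,M)$ uniformly at random.
For $j\in\Z$, define \emph{layers} and weights by
\[
V^{\nu,j} := \{y\in V : s+(j-1)M\leq a^\nu_y<s+jM\},
\quad
p_j := B^{-2}e^{2(s+jM)}.
\]
By \eqref{eq:amplitude}, for every $y\in V$, we have
\begin{equation}
\label{eq:sparse}
\sum_{(\nu,j):\ y\in V^{\nu,j}}p_j \leq 2e^{2M}B^{-2} = \frac{\kappa}{2(D+1)^r}.
\end{equation}

Given $s$, select each pair $(\nu,j)$ with a nonempty layer independently with probability $p_j$.
This is possible, since $p_j\leq 1$ for such pairs by \eqref{eq:sparse}.
Set $U_y:=p_j^{-1/2}u^\nu_y$ if $(\nu,j)$ is the only selected pair whose layer contains $y$.
If there is no such pair, or more than one, set $U_y:=0$.
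Then $\norm{U_y}\leq B$ by \eqref{eq:amplitude}, and $\E\norm{U_y}^2\leq\sum_\nu\norm{u^\nu_y}^2\leq 1$.

Fix $x$ and $\nu$.
The values of $a^\nu$ on $V_x$ lie in an interval of length $r\log(2D)=\kappa M/2$.
Hence, with probability at least $1-\kappa/2$ in $s$, the set $V_x$ lies in a single layer $V^{\nu,j}$.
Fix such an $s$.
Since $\abs{V_x}\leq(D+1)^r$, the bound \eqref{eq:sparse} shows that, with probability at least $(1-\kappa/2)p_j$, the pair $(\nu,j)$ is selected and the layer of no other selected pair meets $V_x$.
On this event, $\Phi(U)=\Phi(u^\nu)/p_j$.
These events are disjoint for different $\nu$, and $\Phi\geq 0$.
Summing over $\nu$ gives the second property.
\end{proof}

\subsection{Random colorings}
Let $k$ be even and $d=2^{k/2}$.
The complex Clifford algebra on $k$ generators is the algebra of $d\times d$ matrices.
In other words, there are pairwise anticommuting self-adjoint unitary operators $C_1,\dotsc,C_k$ on $\bbC^d$, and every $k$-tuple with these properties on a finite-dimensional Hilbert space is unitarily equivalent to a direct sum of copies of this one.

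For $z\in\bbC^d$, let $F_j(z):=\abs{\ip{z,C_jz}}$.
For real $t_j$, we have $(\sum_jt_jC_j)^2=(\sum_jt_j^2)I$.
Choosing $t_j=\pm1$ according to the sign of $\ip{z,C_jz}$, we obtain
\begin{equation}
\label{eq:uncertainty}
\frac1k\sum_{j=1}^kF_j(z)\leq k^{-1/2}\norm{z}^2.
\end{equation}
Also, $\abs{F_j(z)-F_j(z')}\leq\norm{z-z'}(\norm{z}+\norm{z'})$.
Hence, for every map $\chi:V\to[k]$ and all $w,w':V\to\bbC^d$,
\begin{equation}
\label{eq:continuity}
\sum_{x\in V}\abs{F_{\chi(x)}(w_x)-F_{\chi(x)}(w'_x)} \leq \norm{w-w'}_2\bigl(\norm{w}_2+\norm{w'}_2\bigr).
\end{equation}
Both estimates remain valid if $F_j$ is replaced by its minimum with a positive constant.

\begin{lemma}
\label{lem:coloring}
Let $k$ be even and $\kappa,B,B'>0$.
There are a finite set $V\subset G$ and a surjection $\chi:V\to[k]$ such that
\[
\sum_{x\in V}\min\bigl(F_{\chi(x)}(w_x),B'\bigr) \leq k^{-1/2}\norm{w}_2^2+\kappa\abs{V}
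\]
for every $w:V\to\bbC^d$ in the range of $g(\Delta)$ with $\norm{w}_2^2\leq B^2\abs{V}$.
\end{lemma}

\begin{proof}
Take $V$ from Lemma~\ref{lem:eigenvalues}, with $\delta$ to be chosen.
Let the colors $\chi(x)$ be independent and uniformly distributed, and set
\[
Z(w) := \sum_{x\in V}\min\bigl(F_{\chi(x)}(w_x),B'\bigr)-k^{-1/2}\norm{w}_2^2.
\]
The functions $w$ under consideration form a ball of radius $B\abs{V}^{1/2}$ in a space of real dimension at most $2d\delta\abs{V}$.
By \eqref{eq:continuity}, the function $Z$ is $4B\abs{V}^{1/2}$-Lipschitz on this ball.
It therefore suffices to have $Z\leq\kappa\abs{V}/2$ on a net of mesh $\kappa\abs{V}^{1/2}/(8B)$.
There is such a net with at most $(1+16B^2/\kappa)^{2d\delta\abs{V}}$ points.

For fixed $w$, we have $\E Z(w)\leq 0$ by \eqref{eq:uncertainty}.
By Hoeffding's inequality, the probability that the required bound fails on the net, or that $\chi$ is not surjective, is at most
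\[
(1+16B^2/\kappa)^{2d\delta\abs{V}}\exp\Bigl(-\frac{\kappa^2\abs{V}}{2(B')^2}\Bigr)+k(1-1/k)^{\abs{V}}.
\]
Since $\abs{V}\geq 1/\delta$, this is less than $1$ when $\delta$ is sufficiently small.
\end{proof}

\subsection{The main estimate}
\begin{proposition}
\label{prop:anticommuting}
For every even $k\geq 2$, there are a finite nonempty set $V\subset G$ and a map $\chi:V\to[k]$ with the following property.
Let $(Y_x)_{x\in V}$ be self-adjoint unitary operators on a Hilbert space $\calH$ such that
\begin{equation}
\label{eq:relations}
Y_xY_y=
\begin{cases}
Y_yY_x & \text{if }\chi(x)=\chi(y),\\
-Y_yY_x & \text{if }\chi(x)\neq\chi(y).
\end{cases}
\end{equation}
Then, for every $u:V\to\calH$ with $\max_x\norm{u_x}\leq 1$, the function $w=g(\Delta)u$ satisfies
\begin{equation}
\label{eq:main-estimate}
\abs[\Big]{\sum_{x\in V}\ip{w_x,Y_xw_x}}\leq 2k^{-1/2}\abs{V}.
\end{equation}
\end{proposition}

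It will be essential that the cutoff $g$ does not depend on $k$.

\begin{proof}
Let $\kappa:=k^{-1/2}/10$.
Choose a real polynomial $q$, of some degree $r\geq 1$, with $\abs{q-g}\leq\kappa$ on $[0,2D]$.
Let $B$ be given by Lemma~\ref{lem:superposition}.
The Laplacian has norm at most $2D$ also with respect to the supremum norm.
Hence there is $B'$, independent of $V$, such that
\begin{equation}
\label{eq:sup}
\max_x\norm{U_x}\leq B \implies \max_x\norm{(q(\Delta)U)_x}^2\leq B'.
\end{equation}
Take $V$ and $\chi$ from Lemma~\ref{lem:coloring}.

We first reduce to $\bbC^d$-valued functions.
The operators $Y_x$ generate a finite group, so we may assume that $\calH$ is finite-dimensional.
Choose a point $x_j\in V$ of each color $j$.
By \eqref{eq:relations}, the operators $Y_xY_{x_{\chi(x)}}$ are self-adjoint involutions that commute with every $Y_y$.
Decompose $\calH$ into their joint eigenspaces, and then decompose each eigenspace under $Y_{x_1},\dotsc,Y_{x_k}$.
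This gives
\[
\calH=\bigoplus_\nu\bbC^d,
\quad
Y_x=\bigoplus_\nu\pm C_{\chi(x)},
\]
with signs that depend on $x$ and $\nu$.
Let $u^\nu$ be the components of $u$, and abbreviate $\mathcal{F}(v):=\sum_xF_{\chi(x)}(v_x)$.
By \eqref{eq:continuity}, the left-hand side of \eqref{eq:main-estimate} is at most
\begin{equation}
\label{eq:components}
\sum_\nu\mathcal{F}(g(\Delta)u^\nu)\leq\sum_\nu\mathcal{F}(q(\Delta)u^\nu)+3\kappa\abs{V}.
\end{equation}

Let $U$ be the random function associated with $(u^\nu)_\nu$ by Lemma~\ref{lem:superposition}.
We apply that lemma to $\Phi(v)=F_{\chi(x)}((q(\Delta)v)_x)$ for each $x$, and insert a truncation using \eqref{eq:sup}.
We then use \eqref{eq:continuity} and Lemma~\ref{lem:coloring}.
This yields
\begin{align*}
(1-\kappa)\sum_\nu\mathcal{F}(q(\Delta)u^\nu)
&\leq \E\sum_x\min\bigl(F_{\chi(x)}((q(\Delta)U)_x),B'\bigr)\\
&\leq \E\sum_x\min\bigl(F_{\chi(x)}((g(\Delta)U)_x),B'\bigr)+3\kappa\,\E\norm{U}_2^2\\
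&\leq (k^{-1/2}+3\kappa)\,\E\norm{U}_2^2+\kappa\abs{V}\\
&\leq (k^{-1/2}+4\kappa)\abs{V}.
\end{align*}
Thus \eqref{eq:components} is at most $(14/9+3/10)k^{-1/2}\abs{V}$, which proves \eqref{eq:main-estimate}.
\end{proof}

\section{Coarse embeddings and linear orders}
In this section, we show that a coarse embedding of $\Gamma$ would produce a function that violates Proposition~\ref{prop:anticommuting}.
For finite $V\subset G$, let $X_V\subset X$ be the set of all subsets of $V$.

\subsection{Boundedly many levels}
\begin{proposition}
\label{prop:levels}
Suppose that $\Gamma$ coarsely embeds into Hilbert space.
Then, for every $\eta>0$, there is $R\in\N$ with the following property.
For every finite $V\subset G$ and every linear order $\prec$ on $X_V$, there are a Hilbert space $\calK$, unit vectors $\xi_{f,x}\in\calK$, and pairwise commuting orthogonal projections $Q_f^\alpha$ on $\calK$, indexed by $f\in X_V$, $x\in V$, and $\alpha\in[R]$, such that the following holds.
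\begin{enumerate}
\item\label{it:resolution}
For every $f$, we have $\sum_{\alpha}Q_f^\alpha=I$.
\item\label{it:close}
We have $\norm{\xi_{f,x}-\xi_{f+x,x}}\leq\eta$, and $\norm{\xi_{f,x}-\xi_{f,y}}\leq\eta$ whenever $x\sim y$.
\item\label{it:monotone}
If $f\prec f+x$, then
\[
\norm[\Big]{\xi_{f,x}-\sum_{\alpha<\beta}Q_f^\alpha Q_{f+x}^\beta\xi_{f,x}}\leq\eta.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi$ and $\rho$ be as in \eqref{eq:coarse}.
We begin by fixing the parameters.
Choose $T\in\N$ with $T^{-1/2}\leq\eta/4$, and let $\epsilon:=\eta/(160T)$.
The element $e(\emptyset,\infty)$ has infinite order, so the numbers
\[
b_j := \exp\bigl(-\epsilon^2\rho(\abs{e(\emptyset,\infty)^j})^2/2\bigr)
\]
tend to $0$ as $\abs{j}\to\infty$.
Choose $J$ and then $R$ such that
\begin{equation}
\label{eq:parameters}
\frac1J\sum_{\abs{j}<J}b_j\leq(\eta/8)^2,
\quad
2^{-R}\leq\frac1{6J}.
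\end{equation}

Now let $V$ and $\prec$ be given, and declare $\infty$ to be larger than all elements of $X_V$.
Let $N\subset L$ be generated by the matrices $e(a,b)$ with $a\prec b$ in $X_V\sqcup\{\infty\}$.
This group is unitriangular, hence nilpotent, and so it has a right-invariant mean $\mathfrak{m}$.
The kernel
\[
K(\gamma,\gamma') := \mathfrak{m}\Bigl(n\mapsto\exp\bigl(-\epsilon^2\norm{\varphi(n\gamma)-\varphi(n\gamma')}^2/2\bigr)\Bigr)
\]
on $\Gamma$ is positive definite and invariant under left multiplication by $N$.
Therefore, there are a unitary representation $\pi$ of $N$ on a Hilbert space $\calK$ and unit vectors $\zeta(\gamma)\in\calK$ with $\ip{\zeta(\gamma),\zeta(\gamma')}=K(\gamma,\gamma')$ and $\pi(n)\zeta(\gamma)=\zeta(n\gamma)$.
By \eqref{eq:coarse},
\begin{equation}
\label{eq:zeta}
\begin{gathered}
\norm{\zeta(\gamma)-\zeta(\gamma')}\leq\epsilon\abs{\gamma^{-1}\gamma'},\\
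0\leq\ip{\zeta(\gamma),\zeta(\gamma')}\leq\exp\bigl(-\epsilon^2\rho(\abs{\gamma^{-1}\gamma'})^2/2\bigr).
\end{gathered}
\end{equation}
Set $\xi_{f,x}:=\zeta(fx)$.
Right multiplication by the generators $\{1\}$ and $s\in S$ takes $fx$ to $(f+x)x$ and $f(xs)$, respectively.
This proves part~\ref{it:close}.

The unitary operators $Z_f:=\pi(e(f,\infty))$, $f\in X_V$, commute.
We parametrize their spectra by $e^{2\pi i\theta}$ with $\theta\in\R/\Z$, and we write $\abs{\theta}\in[0,1/2]$ for the distance from $\theta$ to $0$.
Let
\[
h(\theta) := \max\bigl(1,R+1+\lfloor\log_2\abs{\theta}\rfloor\bigr)\in[R],
\quad h(0):=1,
\]
and let $Q_f^\alpha$ be the spectral projection of $Z_f$ for the set $\{h=\alpha\}$.
These projections commute and satisfy part~\ref{it:resolution}.

To prove part~\ref{it:monotone}, suppose that $f\prec f':=f+x$.
Write $\xi:=\xi_{f,x}$ and $O:=\pi(e(f,f'))$.
We have
\[
(fx)^{-1}e(f,\infty)(fx)=e(\emptyset,\infty),
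\quad
(fx)^{-1}e(f,f')(fx)=e(\emptyset,\{1\}).
\]
The last element is a commutator of two words of lengths $1$ and $3$.
Hence \eqref{eq:zeta} gives
\begin{equation}
\label{eq:three}
\abs{\ip{\xi,Z_f^j\xi}}\leq b_j,
\quad
\norm{Z_f\xi-\xi}\leq\epsilon,
\quad
\norm{O\xi-\xi}\leq 8\epsilon.
\end{equation}

Let $\mathsf{E}$ be the joint spectral measure of $(Z_f,Z_{f'})$, with variables $(\theta,\theta')$.
Consider the sets
\begin{gather*}
\Omega_1 := \{\abs{\theta}\leq 1/(6J)\},
\quad
\Omega_2 := \{\abs{\theta}>1/(10T)\},\\
\Omega_3 := \{0<\abs{\theta}\leq 1/(10T),\ \abs{\theta'}\leq 2\abs{\theta}\}.
\end{gather*}
Outside their union, we have $\abs{\theta}\geq 2^{-R}$ and $\abs{\theta'}>2\abs{\theta}$, so that $h(\theta)<h(\theta')$.
It remains to show that $\norm{\mathsf{E}(\Omega_1)\xi}+\norm{\mathsf{E}(\Omega_2)\xi}+\norm{\mathsf{E}(\Omega_3)\xi}\leq\eta$.

On $\Omega_1$, we have $\operatorname{Re}e^{2\pi ij\theta}\geq 1/2$ for $0\leq j<J$.
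By \eqref{eq:three} and \eqref{eq:parameters},
\[
\norm{\mathsf{E}(\Omega_1)\xi}\leq 2\norm[\Big]{\frac1J\sum_{j=0}^{J-1}Z_f^j\xi}\leq\eta/4.
\]
Since $\abs{e^{2\pi i\theta}-1}\geq 4\abs{\theta}$, the second bound in \eqref{eq:three} gives
\[
\norm{\mathsf{E}(\Omega_2)\xi}\leq 3T\epsilon\leq\eta/4.
\]

For $\Omega_3$, we use the relations $OZ_fO^{-1}=Z_f$ and $OZ_{f'}O^{-1}=Z_{f'}Z_f$, which hold for the underlying elementary matrices.
They imply
\[
O^{5j}\mathsf{E}(\Omega_3)O^{-5j}=\mathsf{E}(\Omega_{3,j}),
\quad
\Omega_{3,j} := \{(\theta,\theta') : (\theta,\theta'+5j\theta)\in\Omega_3\}.
\]
The sets $\Omega_{3,j}$ with $0\leq j<T$ are disjoint.
Indeed, if $0<\abs{\theta}\leq 1/(10T)$ and $0<l<T$, then $\abs{5l\theta}=5l\abs{\theta}>4\abs{\theta}$.
Hence $\norm{\mathsf{E}(\Omega_{3,j})\xi}\leq T^{-1/2}$ for some $0\leq j<T$.
For this $j$, the third bound in \eqref{eq:three} gives
\[
\norm{\mathsf{E}(\Omega_3)\xi}=\norm{\mathsf{E}(\Omega_{3,j})O^{5j}\xi}\leq T^{-1/2}+40T\epsilon\leq\eta/2.
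\qedhere
\]
\end{proof}

\subsection{The order associated with a coloring}
Given a linear order $\prec$ on $X_V$, let $\sigma(f,x):=1$ if $f\prec f+x$, and $\sigma(f,x):=-1$ otherwise.
For a Hilbert space $\calK$, let $L^2(X_V;\calK)$ be formed with the uniform probability measure on $X_V$.
Define operators on this space by
\begin{equation}
\label{eq:Y}
(Y_xv)(f) := i\sigma(f,x)v(f+x), \quad x\in V.
\end{equation}
They are unitary, and they are self-adjoint because $\sigma(f+x,x)=-\sigma(f,x)$.

\begin{lemma}
\label{lem:order}
For every map $\chi:V\to[k]$, there is a linear order on $X_V$ for which the operators \eqref{eq:Y} satisfy \eqref{eq:relations}.
\end{lemma}

\begin{proof}
Let $n_j(f)$ be the number of points of color $j$ in $f$.
Order the sets $f$ according to the lexicographic order of the vectors
\[
\bigl((-1)^{n_1(f)+\dotsb+n_{j-1}(f)}\,n_j(f)\bigr)_{j=1}^k,
\]
breaking ties in any fixed way.
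If $\chi(x)=j$, then the vectors of $f$ and $f+x$ first differ in position $j$, and so
\[
\sigma(f,x)=(-1)^{\one_{x\in f}+n_1(f)+\dotsb+n_{j-1}(f)}.
\]
Thus, for $x\neq y$, we have $\sigma(f+x,y)=-\sigma(f,y)$ if $\chi(x)<\chi(y)$, and $\sigma(f+x,y)=\sigma(f,y)$ otherwise.
It follows that
\[
(Y_xY_yv)(f)=-(-1)^{\one_{\chi(x)<\chi(y)}}\,\sigma(f,x)\sigma(f,y)\,v(f+x+y).
\]
Interchanging $x$ and $y$ changes the sign exactly when $\chi(x)\neq\chi(y)$.
\end{proof}

\subsection{Conclusion}
\label{sec:conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:main}, part~\ref{it:exact}]
Suppose first that $G$ is exact.
The group $\Lambda=L\rtimes X$ is an increasing union of the groups $\Lambda_H$ with $H$ finite, and each of these contains some $SL_n(\Z)$ with finite index.
Linear groups are exact \cite{GHW05}, and exactness is preserved under increasing unions and extensions \cite{KW99}.
Hence $\Gamma=\Lambda\rtimes G$ is exact, and it coarsely embeds into Hilbert space.

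Now suppose, for a contradiction, that $G$ is not exact and $\Gamma$ coarsely embeds into Hilbert space.
Fix $S$, $c$, and $g$ as in Section~\ref{sec:anticommuting}, and let
\[
\eta := \min\bigl(1/12,\ (c/D)^{1/2}/8\bigr).
\]
Let $R$ be given by Proposition~\ref{prop:levels}, and choose an even $k>16R^4$.
Take $V$ and $\chi$ from Proposition~\ref{prop:anticommuting}, and then $\prec$ from Lemma~\ref{lem:order}.
Finally, let $\calK$, $\xi_{f,x}$, and $Q_f^\alpha$ be the objects that Proposition~\ref{prop:levels} associates with this order.

On $\calH:=L^2(X_V;\calK)$, consider the unit vectors $\xi_x:=(\xi_{f,x})_f$, the projections $(Q^\alpha v)(f):=Q_f^\alpha v(f)$, and the operators
\begin{equation}
\label{eq:A}
A_x := -i\sum_{\alpha\neq\beta}\sgn(\beta-\alpha)\,Q^\alpha Y_xQ^\beta.
\end{equation}
We claim that
\begin{equation}
\label{eq:almost-fixed}
\norm{A_x}_{\mathrm{op}}\leq 1,
\quad
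\norm{A_x\xi_x-\xi_x}\leq 3\eta.
\end{equation}
To see this, let $f\prec f'=f+x$ and $\Xi:=\sum_{\alpha\neq\beta}\sgn(\beta-\alpha)Q_f^\alpha Q_{f'}^\beta$.
By \eqref{eq:Y},
\[
(A_xv)(f)=\Xi\,v(f'),
\quad
(A_xv)(f')=\Xi\,v(f).
\]
The products $Q_f^\alpha Q_{f'}^\beta$ are mutually orthogonal projections.
Hence $\Xi$ is a contraction, and it is the identity on the range of $\sum_{\alpha<\beta}Q_f^\alpha Q_{f'}^\beta$.
Part~\ref{it:monotone} of Proposition~\ref{prop:levels} now gives $\norm{\Xi\xi_{f,x}-\xi_{f,x}}\leq 2\eta$.
Together with $\norm{\xi_{f,x}-\xi_{f',x}}\leq\eta$, this proves \eqref{eq:almost-fixed}.

Next, we smooth the function $\xi:V\to\calH$ by setting $v:=g(\Delta)\xi$.
We have $(1-g(t))^2\leq t/c$ for $t\geq 0$.
By part~\ref{it:close} of Proposition~\ref{prop:levels},
\[
\norm{\xi-v}_2^2\leq c^{-1}\ip{\xi,\Delta\xi}\leq c^{-1}D\eta^2\abs{V}\leq\abs{V}/64.
\]
Since $\norm{v}_2\leq\norm{\xi}_2=\abs{V}^{1/2}$, it follows from \eqref{eq:almost-fixed} that
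\[
\abs[\Big]{\sum_{x\in V}\ip{v_x,A_xv_x}}\geq(1-3\eta-1/4)\abs{V}\geq\abs{V}/2.
\]
The sum in \eqref{eq:A} has fewer than $R^2$ terms.
Hence there are $\alpha\neq\beta$ with
\[
\abs[\Big]{\sum_{x\in V}\ip{Q^\alpha v_x,Y_xQ^\beta v_x}}\geq\frac{\abs{V}}{2R^2}.
\]
By polarization, there is $\omega\in\{\pm1,\pm i\}$ such that $w_x:=(Q^\alpha+\omega Q^\beta)v_x$ satisfies
\begin{equation}
\label{eq:large}
\abs[\Big]{\sum_{x\in V}\ip{w_x,Y_xw_x}}\geq\frac{\abs{V}}{2R^2}>2k^{-1/2}\abs{V}.
\end{equation}

The operator $Q^\alpha+\omega Q^\beta$ is a contraction that does not depend on $x$, so it commutes with $g(\Delta)$.
Thus $w=g(\Delta)u$, where $u_x:=(Q^\alpha+\omega Q^\beta)\xi_x$ has norm at most $1$.
Therefore \eqref{eq:large} contradicts Proposition~\ref{prop:anticommuting}.
\end{proof}

\end{document}
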